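\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{que}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}
\title{On Tamed Almost Complex Manifolds\\ with the Local Symplectic Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
In dimension at least six, Donaldson's ``tamed to compatible'' question is known to have a negative answer for a local reason. We show that the answer is still negative when the local obstruction vanishes. Every closed symplectic manifold of dimension at least six carries a tamed almost complex structure which is compatible with a symplectic form near each point, and which has no nonzero closed positive $(1,1)$-current. On a K\"ahler manifold such structures can be chosen real analytic and $C^\infty$-close to the complex structure. We also prove that, in these dimensions, the only closed positive $(1,1)$-currents of a generic compatible almost complex structure are multiples of the symplectic form.

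\medskip
\noindent{\bf Keywords:} tame and compatible almost complex structures; local symplectic property; positive $(1,1)$-current; Nijenhuis tensor.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 53D35, 32Q60, 32U40

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A smooth almost complex structure $J$ on $M$ is \emph{$\omega$-tame} if $\omega(v,Jv)>0$ for $v\ne0$. It is \emph{$\omega$-compatible} if moreover $\omega(J\cdot,J\cdot)=\omega$. We call $J$ \emph{almost K\"ahler} if it is compatible with some symplectic form on $M$. We say that $J$ has the \emph{local symplectic property} if each point has a neighborhood on which $J$ is compatible with a symplectic form. This is the hypothesis in the regularity theorem of T.~Rivi\`ere and G.~Tian \cite{RT}.

S.~K.~Donaldson \cite{D} asked whether every tamed $J$ on a closed four-manifold is almost K\"ahler. For integrable $J$ this follows from the K\"ahler criterion for surfaces, which N.~Buchdahl \cite{B} and A.~Lamari \cite{La} proved using positive currents (see \cite{LZ}). M.~Gromov \cite{G1} treated $\mathbb CP^2$, and C.~H.~Taubes \cite{T} treated generic $J$ when $b^+=1$. Q.~Tan, H.~Wang, J.~Zhou and P.~Zhu \cite{TWZZ} took up Buchdahl's method under the assumption $h^-_J=b^+-1$. Their argument produces a closed positive $(1,1)$-current and then smooths it with the help of the local symplectic property, which always holds in dimension four \cite{Le}. A recent preprint of OpenAI \cite{O} answers the four-dimensional question affirmatively in general.

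In dimension at least six the local symplectic property can fail. R.~Bryant \cite{Br} and M.~Lejmi \cite{Le} showed this for strictly nearly K\"ahler six-manifolds. M.~Migliorini and A.~Tomassini \cite{MT} showed it for small perturbations of K\"ahler structures, and these are tamed (see also \cite{LN}). In such examples the obstruction is visible near a single point. They leave open the global question: \emph{is a tamed almost complex structure with the local symplectic property almost K\"ahler?} This question contains both Donaldson's question and the conjecture of J.~Streets and G.~Tian \cite{ST} (see also \cite{LZ}), which is the case of integrable $J$.

In this paper we answer it negatively on every symplectic manifold of dimension at least six.

\begin{theo}\label{t1}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge6$. Let $J_0$ be an $\omega$-compatible almost complex structure which is integrable on a nonempty open set $U$. Then every $C^\infty$-neighborhood of $J_0$ contains a structure $J$ such that:
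\begin{enumerate}
\item[(1)] $J$ is $\omega$-tame, and is $\omega$-compatible outside $U$;
\item[(2)] $J$ has the local symplectic property;
\item[(3)] $(M,J)$ has no nonzero closed positive $(1,1)$-current.
\end{enumerate}
\end{theo}

\begin{rem}
By Darboux's theorem, such a $J_0$ always exists. Property (3) is open in the $C^0$ topology (Lemma \ref{compact}). Hence $J$ is not almost K\"ahler, and is not even a uniform limit of almost K\"ahler structures. Since currents can be pushed forward, (3) also holds on every finite cover of $M$.
\end{rem}

Together with \cite[Theorem 1.1]{O}, which says that every tamed smooth almost complex structure on a closed connected four-manifold is almost K\"ahler, this gives the following.

\begin{col}
Let $(M,\omega)$ be a closed connected symplectic manifold. All $\omega$-tame almost complex structures with the local symplectic property are almost K\"ahler if and only if $\dim M\le4$.
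\end{col}

The proof of Theorem \ref{t1} uses cut-off functions and a local symplectic form with monodromy. One might therefore hope for a positive answer when $J$ is real analytic and $M$ is simply connected. This fails as well, already on $\mathbb CP^3$.

\begin{theo}\label{t2}
Let $(M,J_0,\omega)$ be a closed connected K\"ahler manifold of complex dimension $n\ge3$. Then every $C^\infty$-neighborhood of $J_0$ contains a real analytic $\omega$-tame structure $J$ such that:
\begin{enumerate}
\item[(1)] there are closed $J$-invariant real analytic $2$-forms $\alpha,\gamma$ on $M$, with $[\alpha]=[\omega]$ and $[\gamma]=0$, such that each point has a neighborhood on which $\alpha+t\gamma$ is a $J$-compatible symplectic form for some constant $t$;
\item[(2)] $(M,J)$ has no nonzero closed positive $(1,1)$-current.
\end{enumerate}
\end{theo}

Both theorems rest on a rigidity property of positive currents, whose simplest form is as follows.

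\begin{theo}\label{t3}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\ge6$. For all $J$ in a $C^\infty$-residual set of $\omega$-compatible almost complex structures, every closed positive $(1,1)$-current on $(M,J)$ is a constant multiple of $\omega$.
\end{theo}

For such $J$ every smooth exact $J$-invariant $2$-form vanishes, as one sees by adding a large multiple of $\omega$. So the operator $\mathcal D^+_J$ of \cite{TWZZ}, which maps functions to exact $(1,1)$-forms, has no nonzero analogue on a generic almost K\"ahler manifold of higher dimension. This answers the question in \cite[Remark 2.6]{TWZZ}. The closest earlier result that we know is B.~Kruglikov's theorem \cite{K} that a generic almost complex structure has no pseudoholomorphic submanifolds of intermediate complex dimension greater than one.

Positive currents entered this subject through the work of D.~Sullivan \cite{S} and of R.~Harvey and H.~B.~Lawson \cite{HL}. To constrain them we use small, rapidly oscillating perturbations, an idea borrowed from J.~Nash \cite{N} and from convex integration \cite{G2}.

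Our results do not decide the Streets--Tian conjecture, because the perturbations do not preserve integrability. Nor do they settle Donaldson's conjecture on a priori estimates for the Calabi--Yau equation in dimension four \cite{D,TWY}. They also leave the following question.

\begin{que}
Can the structure in Theorem \ref{t1} be chosen real analytic, tamed and with properties (2) and (3), when $M$ has no K\"ahler structure?
\end{que}

The paper is arranged as follows.

\medskip
{\bf Section 2: Preliminaries.} We record a compactness property of positive currents and the linear algebra of deformations of $J$.

\medskip
{\bf Section 3: Positive currents under oscillating deformations.} We prove the key lemma (Lemma \ref{key}) and Theorem \ref{t3}.

\medskip
{\bf Section 4: Tamed structures with the local symplectic property.} We prove Theorems \ref{t1} and \ref{t2}.

\medskip
{\bf Appendix A: Two general position lemmas.}

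\section{Preliminaries}

From now on $n\ge3$. Fix a Riemannian metric $g$ on $M$. All almost complex structures induce the given orientation. A $2$-form with measure coefficients can be written as $S=s\,m$, where $m$ is a finite positive measure and $s$ is a measurable $2$-form with $|s|=1$. Its mass is $m(M)$. It is a \emph{positive $(1,1)$-current} for $J$ if, at $m$-almost every point, $s$ is $J$-invariant and $s(v,Jv)\ge0$ for all $v$.

The form $G_J(u,v)=g(Ju,v)-g(u,Jv)$ is $J$-invariant and positive. Put
\[
\C(J)=\Big\{S \ \Big|\ S \text{ is a closed positive $(1,1)$-current for } J,\ \int_M S\wedge G_J^{n-1}=1\Big\}.
\]
If $J$ is almost K\"ahler, then $\C(J)\neq\emptyset$.

\begin{lem}\label{compact}
Suppose that $J_k\to J$ uniformly and $S_k\in\C(J_k)$. Then the masses of the $S_k$ are bounded, and a subsequence converges weakly to an element of $\C(J)$. In particular, $\C(J)$ is compact, and the condition $\C(J)=\emptyset$ is $C^0$-open.
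\end{lem}
\begin{proof}
A semipositive Hermitian form is bounded by its trace, so the masses are bounded. Let $S$ be a weak limit. It is closed and satisfies the normalization. For continuous vector fields $X,Y$ we have the relations between measures
\[
S_k(J_kX,J_kY)=S_k(X,Y),\qquad S_k(X,J_kX)\ge0.
\]
They pass to the limit because $J_k\to J$ uniformly.
\end{proof}

For an endomorphism $A$ of $TM$ and a $2$-form $\sigma$, write
\[
A\cdot\sigma=\sigma(A\cdot,\cdot)+\sigma(\cdot,A\cdot).
\]
If $A$ is small and $J$-antilinear, that is $AJ=-JA$, put
\[
J[A]=(1+A)J(1+A)^{-1}.
\]
Every $J'$ near $J$ has this form, with $A=(J+J')^{-1}(J-J')$.

A form $\sigma$ is $J[A]$-invariant if and only if $\sigma+A\cdot\sigma+\sigma(A\cdot,A\cdot)$ is $J$-invariant. Write $\sigma=\sigma^++\sigma^-$ for the decomposition into $J$-invariant and $J$-anti-invariant parts. The condition becomes
\begin{equation}\label{inv}
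\sigma^-+A\cdot\sigma^++\sigma^-(A\cdot,A\cdot)=0.
\end{equation}
Thus a $J$-invariant form $\sigma$ is $J[A]$-invariant exactly when $A\cdot\sigma=0$. For an arbitrary $J[A]$-invariant form, (\ref{inv}) gives $|\sigma^-|\le C|A||\sigma|$. Hence, with types taken with respect to $J$,
\begin{equation}\label{02}
\sigma^{0,2}=-(A\cdot\sigma)^{0,2}+O(|A|^3|\sigma|).
\end{equation}
Since $A$ maps $T^{0,1}$ to $T^{1,0}$, we also have
\begin{equation}\label{phase}
\big((e^{tJ}A)\cdot\sigma\big)^{0,2}=e^{it}(A\cdot\sigma)^{0,2},\qquad t\in\mathbb R.
\end{equation}

We shall deform $J$ while keeping certain forms invariant. Fix an open set $R\subset M$, a nondegenerate $2$-form $F$ on $R$, not necessarily closed, and a subbundle $W\subset\Lambda^2T^*R$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] $W$ is spanned by $F$.
\item[(II)] $TR=V_1\oplus\dots\oplus V_n$ is a given $F$-orthogonal splitting into real $2$-planes, $F=e_1+\dots+e_n$ is the corresponding decomposition, and $W$ is spanned by $e_1,\dots,e_n$.
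\end{enumerate}

\begin{defi}
An almost complex structure $J$ on $M$ is \emph{adapted} if, on $R$, it is compatible with $F$ and, in case (II), preserves each $V_j$. Fix an adapted $J_0$. Let $\J$ be the set of adapted structures which equal $J_0$ outside some compact subset of $R$, with the topology of $C^\infty$ convergence on $M$. An endomorphism $A$ is \emph{admissible} for $J\in\J$ if it is $J$-antilinear and $A\cdot\sigma=0$ for all $\sigma\in W$.
\end{defi}

For $J\in\J$, choose a local $F$-unitary frame $Z_1,\dots,Z_n$ of $T^{1,0}$, with $Z_j\in V_j\otimes\mathbb C$ in case (II). Let $\theta^1,\dots,\theta^n$ be the dual coframe. An antilinear $A$ is described by the complex matrix $a$ with $A\bar Z_j=\sum_k a_{jk}Z_k$.

\begin{lem}\label{algebra}
The endomorphism $A$ is admissible if and only if $a$ is symmetric in case (I), or diagonal in case (II). If $\sigma$ is a $J$-invariant form at $x\in R$ and $A\cdot\sigma=0$ for all admissible $A$, then $\sigma\in W_x$.
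\end{lem}
\begin{proof}
Write $\sigma=i\sum s_{kl}\theta^k\wedge\bar\theta^l$. The form $A\cdot\sigma$ is anti-invariant, and
\[
(A\cdot\sigma)(\bar Z_j,\bar Z_l)=i\big((as)_{jl}-(as)_{lj}\big).
\]
So $A\cdot\sigma=0$ if and only if $as$ is symmetric. This gives the first assertion. If $as$ is symmetric for all diagonal $a$, then $s$ is diagonal. If the same holds for all symmetric $a$, then the diagonal entries of $s$ are equal.
\end{proof}

It follows that $J[A]\in\J$ whenever $J\in\J$ and $A$ is a sufficiently small admissible section with compact support in $R$. If $A$ is admissible, then so is $e^{fJ}A$ for every real function $f$.

We call a current $S=s\,m$ \emph{$W$-valued} on an open subset of $R$ if $s\in W$ at $m$-almost every point of that subset. Let $W^\perp$ be the space of smooth $(2n-2)$-forms $\varphi$ with compact support in $R$ such that $\sigma\wedge\varphi=0$ for all $\sigma\in W$. Then $S$ is $W$-valued on $R$ if and only if $\int S\wedge\varphi=0$ for all $\varphi\in W^\perp$.

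\section{Positive currents under oscillating deformations}

In this section we show that, for most $J\in\J$, all elements of $\C(J)$ are nearly $W$-valued. The difficulty is that a current may oscillate at the same frequency as a perturbation of $J$. We use the Nijenhuis tensor to exclude this.

The Nijenhuis tensor $\mathcal N_J$ is equivalent to the bundle map
\[
\nu:\Lambda^{0,1}\to\Lambda^{2,0},\qquad \nu(\eta)=(d\eta)^{2,0}.
\]
For a real function $\ell$, write $d\ell=\partial\ell+\db\ell$. We say that $\ell$ is \emph{noncharacteristic} for $J$ at $x$ if
\[
\partial\ell\wedge\nu(\db\ell)\ne0\quad\text{at }x.
\]
This condition is open in $x$, and in $J$ for the $C^1$ topology.

\begin{lem}\label{decomp}
Suppose that $\ell$ is noncharacteristic on an open set $V$. Every smooth complex $(2n-2)$-form $\varphi$ with compact support in $V$ can be written as
\[
\varphi=d\beta+d\ell\wedge\varphi_1+\varphi_2.
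\]
Here $\beta,\varphi_1,\varphi_2$ are smooth with compact support in $V$, the form $\beta$ has type $(n-3,n)$, and $\varphi_2$ has type $(n,n-2)+(n-2,n)$.
\end{lem}
\begin{proof}
Put $\rho=\partial\ell\wedge\db\ell$. If $\beta$ has type $(n-3,n)$, then $\rho\wedge\beta=0$. Therefore
\[
\rho\wedge d\beta=-(d\rho)^{3,0}\wedge\beta=\partial\ell\wedge\nu(\db\ell)\wedge\beta .
\]
The right side is algebraic in $\beta$, and its coefficient vanishes nowhere on $V$. So we can choose $\beta$, supported in $\operatorname{supp}\varphi$, with $\rho\wedge(\varphi-d\beta)=0$.

Under the wedge pairing, the annihilator of
\begin{equation}\label{sum}
d\ell\wedge\Lambda^{2n-3}_{\mathbb C}+\Lambda^{n,n-2}+\Lambda^{n-2,n}
\end{equation}
consists of the $(1,1)$-forms $\sigma$ with $\partial\ell\wedge\sigma=\db\ell\wedge\sigma=0$. These are the multiples of $\rho$. Hence (\ref{sum}) is a subbundle over $V$, and $\varphi-d\beta$ is a section of it. A smooth splitting gives $\varphi_1$ and $\varphi_2$.
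\end{proof}

\begin{defi}
A \emph{test} for $J\in\J$ is a triple $\tau=(A,\ell,\xi)$ of smooth objects on $M$, where
\begin{itemize}
\item $A$ is an endomorphism with compact support in $R$, and $A\cdot\sigma=0$ for all $\sigma\in W$;
\item $\xi$ is a complex $(2n-3)$-form;
\item $\ell$ is a real function which is noncharacteristic for $J$ on $\operatorname{supp}\xi$.
\end{itemize}
Let $A^J=\frac12(A+JAJ)$, and let $\xi^J$ be the $(n,n-3)$-component of $\xi$ with respect to $J$. Put
\[
T_\tau(J,S)=\int_M(A^J\cdot S)\wedge d\ell\wedge\xi^J .
\]
\end{defi}

Since $J$ preserves every form in $W$, the endomorphism $A^J$ is admissible for $J$. A test for $J$ is also a test for all nearby structures in $\J$. The quantity $T_\tau(J,S)$ is jointly continuous under uniform convergence of $J$ and weak convergence of $S$ with bounded mass.

\begin{lem}\label{detect}
Let $J\in\J$ and $S\in\C(J)$. Suppose that $T_\tau(J,S)=0$ for every test $\tau$ for $J$. Then $S$ is $W$-valued on $\{x\in R\mid\mathcal N_J(x)\ne0\}$.
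\end{lem}
\begin{proof}
Let $x\in R$ with $\nu(x)\neq0$. Since $n\ge3$, the sesquilinear map $(\zeta,\eta)\mapsto\zeta\wedge\nu(\bar\eta)$ on $\Lambda_x^{1,0}$ is nonzero. By polarization, $\zeta\wedge\nu(\bar\zeta)\neq0$ on a nonempty open set of covectors $\zeta$, and this set contains a basis. Hence there are real functions $\ell_1,\dots,\ell_n$ which are noncharacteristic on a neighborhood $V\subset R$ of $x$, and such that the $\db\ell_j$ form a frame of $\Lambda^{0,1}$ on $V$.

Write $S=s\,m$, and let $A$ be a compactly supported admissible section. Letting $\xi$ range over all forms supported in $V$, we obtain
\[
(A\cdot s)^{0,2}\wedge\db\ell_j=0\qquad (1\le j\le n)
\]
at $m$-almost every point of $V$. As $n\geq3$, this forces $(A\cdot s)^{0,2}=0$, and so $A\cdot s=0$. Apply this to finitely many sections which span the admissible endomorphisms near $x$, and use Lemma \ref{algebra}.
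\end{proof}

\begin{lem}\label{osc}
Let $\tau=(A,\ell,\xi)$ be a test for $J\in\J$, and let $k\ge2$ be an integer. For large $\lambda$ put
\[
J_\lambda=J\big[\lambda^{-k}e^{\lambda\ell J}A^J\big].
\]
Then $J_\lambda\in\J$, and $J_\lambda\to J$ in $C^{k-1}$ as $\lambda\to\infty$. Moreover, there is a constant $C$ such that
\[
|T_\tau(J_\lambda,S)|\le C/\lambda\qquad\text{for all }S\in\C(J_\lambda).
\]
\end{lem}
\begin{proof}
Only the estimate needs proof. Put $\delta=\lambda^{-k}$ and take all types with respect to $J$. Let $V$ be the open set where $\ell$ is noncharacteristic for $J$. For $S\in\C(J_\lambda)$, $\mu\in\mathbb R$, and a smooth complex $(2n-2)$-form $\varphi$ with compact support in $V$, define
\[
I_\mu(\varphi)=\int_Me^{-i\mu\ell}S\wedge\varphi .
\]
The implied constants below depend on the test forms, but not on $\lambda$, $\mu$ or $S$. By Lemma \ref{compact}, $I_\mu(\varphi)=O(1)$.

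Since $S$ is closed,
\begin{equation}\label{closed}
I_\mu(d\beta)=i\mu\, I_\mu(d\ell\wedge\beta).
\end{equation}
Define $\varphi^\sharp$ by requiring $\sigma\wedge\varphi^\sharp=(A^J\cdot\sigma)\wedge\varphi$ for all $2$-forms $\sigma$. Since $S$ is $J_\lambda$-invariant, (\ref{02}), (\ref{phase}) and their conjugates give
\begin{align}
I_\mu(\varphi)&=-\delta\, I_{\mu-\lambda}(\varphi^\sharp)+O(\delta^3)&&\text{if $\varphi$ has type }(n,n-2),\label{down}\\
I_\mu(\varphi)&=-\delta\, I_{\mu+\lambda}(\varphi^\sharp)+O(\delta^3)&&\text{if $\varphi$ has type }(n-2,n).\label{up}
\end{align}
In both cases $I_\mu(\varphi)=O(\delta)$. Decompose an arbitrary $\varphi$ as in Lemma \ref{decomp}. By (\ref{closed}), for $\mu\neq0$,
\begin{equation}\label{rec}
I_\mu(\varphi)=i\mu\, I_\mu(d\ell\wedge\beta)+\frac1{i\mu}I_\mu(d\varphi_1)+O(\delta).
\end{equation}
Note that $d\ell\wedge\beta$ has type $(n-2,n)$. We use (\ref{rec}) twice.

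\medskip
{\it Step 1.} Take $\mu=2\lambda$. The first term on the right of (\ref{rec}) is $O(\lambda\delta)$, so
\[
I_{2\lambda}(\varphi)=O(\lambda\delta)+(2i\lambda)^{-1}I_{2\lambda}(d\varphi_1).
\]
Apply the same identity to $d\varphi_1$, and continue. After $k$ steps the remaining term is $O(\lambda^{-k})$. Hence
\begin{equation}\label{two}
I_{2\lambda}(\varphi)=O(\lambda\delta)\qquad\text{for every }\varphi.
\end{equation}

{\it Step 2.} Take $\mu=\lambda$. By (\ref{up}) and (\ref{two}), $I_\lambda(d\ell\wedge\beta)=O(\lambda\delta^2)$. Since $\lambda^2\delta\le1$, formula (\ref{rec}) now reads
\[
I_\lambda(\varphi)=O(\delta)+(i\lambda)^{-1}I_\lambda(d\varphi_1).
\]
Iterating $k$ times gives
\begin{equation}\label{one}
I_\lambda(\varphi)=O(\delta)\qquad\text{for every }\varphi.
\end{equation}

{\it Step 3.} The form $d\ell\wedge\xi^J$ has type $(n,n-2)$. By (\ref{down}), (\ref{closed}) and (\ref{one}),
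\[
-\delta\,T_\tau(J,S)+O(\delta^3)=I_\lambda(d\ell\wedge\xi^J)=\frac1{i\lambda}I_\lambda(d\xi^J)=O(\delta/\lambda).
\]
Thus $T_\tau(J,S)=O(1/\lambda)$. Finally, $T_\tau(J_\lambda,S)-T_\tau(J,S)=O(\delta)$.
\end{proof}

We can now prove the key lemma.

\begin{lem}\label{key}
For every $\varphi\in W^\perp$ and $\varepsilon>0$, the set
\[
\mathcal O(\varphi,\varepsilon)=\Big\{J\in\J\ \Big|\ \Big|\int_M S\wedge\varphi\Big|<\varepsilon\ \text{ for all }S\in\C(J)\Big\}
\]
is open and dense in $\J$.
\end{lem}
\begin{proof}
Openness follows from Lemma \ref{compact}. By Lemma \ref{nij}, it is enough to approximate a structure $J_1\in\J$ whose Nijenhuis tensor has no zero on $\operatorname{supp}\varphi$.

The set of $S\in\C(J_1)$ with $|\int S\wedge\varphi|\ge\varepsilon$ is compact. By Lemma \ref{detect}, each of its elements has $T_\tau(J_1,S)\neq0$ for some test $\tau$. So there are tests $\tau_1,\dots,\tau_p$ and a number $c>0$ such that, for $J=J_1$,
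\begin{equation}\label{imp}
S\in\C(J),\quad\Big|\int_MS\wedge\varphi\Big|\ge\varepsilon
\quad\Longrightarrow\quad |T_{\tau_j}(J,S)|>c\ \text{ for some }j.
\end{equation}
By Lemma \ref{compact}, (\ref{imp}) holds for all $J$ in an open neighborhood $\mathcal V\subset\J$ of $J_1$. We may assume that the $\tau_j$ are tests for every $J\in\mathcal V$. Each of the sets
\[
\{J\in\mathcal V\mid |T_{\tau_j}(J,S)|<c\ \text{ for all }S\in\C(J)\}
\]
is open by Lemma \ref{compact}. It is dense in $\mathcal V$ by Lemma \ref{osc}, in which $k$ is arbitrary. The intersection of these $p$ sets is therefore dense in $\mathcal V$. By (\ref{imp}) it is contained in $\mathcal O(\varphi,\varepsilon)$.
\end{proof}

\begin{col}\label{kill}
Suppose that no element of $\C(J_0)$ is $W$-valued on $R$. Then every neighborhood of $J_0$ in $\J$ contains a structure $J$ with $\C(J)=\emptyset$.
\end{col}
\begin{proof}
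By compactness there are $\varphi_1,\dots,\varphi_p\in W^\perp$ and $\varepsilon>0$ such that each $S\in\C(J_0)$ satisfies $|\int S\wedge\varphi_j|>\varepsilon$ for some $j$. By Lemma \ref{compact}, the same holds for $S\in\C(J)$ when $J$ is near $J_0$. Choose such a $J$ in the dense set $\bigcap_j\mathcal O(\varphi_j,\varepsilon)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Take case (I) with $R=M$ and $F=\omega$. Then $\J$ is the space of all $\omega$-compatible structures, which is a Baire space. Let $\{\varphi_j\}$ be a countable $C^0$-dense subset of $W^\perp$. By Lemma \ref{key}, the set $\bigcap_{j,k}\mathcal O(\varphi_j,1/k)$ is residual. If $J$ belongs to it, every $S\in\C(J)$ has the form $f\omega$ for a measure $f$. Then $df\wedge\omega=0$, so $df=0$ and $f$ is constant.
\end{proof}

\section{Tamed structures with the local symplectic property}

In view of Corollary \ref{kill}, we look for a bundle $W$ which has closed positive sections locally, but admits no global closed positive $W$-valued current. We give two constructions.

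\begin{proof}[\bf Proof of Theorem \ref{t1}]
Choose holomorphic coordinates $z_j=x_j+iy_j$ on a ball in $U$ in which
\[
\omega=\ddb\phi,\qquad \phi=\sum_jy_j^2+O(|z|^3).
\]
This is achieved by a linear change of coordinates and by adding a pluriharmonic polynomial to a local potential. Let $\Gamma$ be the circle of radius $r$ about the origin in the real $(x_1,x_2)$-plane. Let $T$ be its open tubular neighborhood of radius $\kappa r$, and let $\vartheta=\arg(x_1+ix_2)$. Here $r$ and $\kappa$ are small.

Fix a smooth function $h:\mathbb R\to(0,\infty)$ such that $h(t+2\pi)=2h(t)$ and $h'=0$ outside $[0,1]+2\pi\mathbb Z$. On the universal cover of $T$ put
\[
\widetilde\omega=\ddb\big(h(\vartheta)\phi\big).
\]
This form is closed, and the generating deck transformation multiplies it by $2$. The form $P=h(\vartheta)^{-1}\widetilde\omega$ therefore descends to $T$. On $T$ we have
\[
|\phi|=O(\kappa^2r^2+r^3),\quad |d\phi|=O(\kappa r+r^2),\quad |d\vartheta|=O(r^{-1}),\quad|\nabla d\vartheta|=O(r^{-2}).
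\]
Hence $P=\omega+O(\kappa+r)$. We fix $\kappa$ and $r$ so small that $P$ is positive.

Let $N$ be the closed cell $\{z\in\overline T\mid 0\le\vartheta\le1\}$. Its complement in $M$ is connected, and $P=\omega$ on $T\setminus N$. We take case (I) with
\[
R=T\cup(M\setminus N),\qquad F=P\ \text{ on }T,\qquad F=\omega\ \text{ on }M\setminus N.
\]
The structure $J_0$ is adapted.

Suppose that $S\in\C(J_0)$ is $W$-valued on $R$. Its lift to the universal cover of $T$ is $f\widetilde\omega$ for a measure $f$. Since $S$ and $\widetilde\omega$ are closed, $f$ is constant. The lift is invariant under deck transformations, so $f=2f$, and $S=0$ on $T$. Likewise, $S$ is a constant multiple of $\omega$ on $M\setminus N$. The constant is zero because $M\setminus N$ meets $T$. So $S$ is supported in $N$. But $\omega$ is exact near $N$, which gives $\int S\wedge\omega^{n-1}=0$. This is impossible for a nonzero positive current.

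By Corollary \ref{kill}, there is $J\in\J$ with $\C(J)=\emptyset$, as close to $J_0$ as we wish. In particular, we may take $J$ to be $\omega$-tame. Let $K\subset R$ be a compact set outside which $J=J_0$. Then $J$ is $\omega$-compatible outside $K\cap N$, which is a compact subset of $T$. On $T$ it is compatible with each local branch of $\widetilde\omega$. This proves (1), (2) and (3).
\end{proof}

For Theorem \ref{t2} we replace the multivalued form by a pencil of global forms. Let $J_0$ be integrable, and let $\alpha,\gamma$ be closed real $(1,1)$-forms. Suppose that
\[
F=\alpha-2\chi\gamma>0
\]
for some real function $\chi$. Define $E$ by $\gamma(u,v)=F(Eu,v)$. It is a complex linear endomorphism with real eigenvalues $\lambda_1\le\dots\le\lambda_n$. Where these are distinct, choose a local $F$-unitary eigenframe $Z_j$ of $T^{1,0}$, with dual coframe $\theta^j$. Putting $e_j=i\theta^j\wedge\bar\theta^j$ and $\alpha_j=1+2\chi\lambda_j$, we have
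\[
F=\sum e_j,\qquad\gamma=\sum\lambda_je_j,\qquad\alpha=\sum\alpha_je_j .
\]
Any two of the vectors $(\alpha_j,\lambda_j)\in\mathbb R^2$ are then linearly independent.

\begin{defi}\label{regular}
A point is \emph{regular} if the $\lambda_j$ are distinct there, and if every set of three distinct indices can be ordered as $(j,k,l)$ so that $\theta^l([Z_j,Z_k])\ne0$ at that point.
\end{defi}

This is an open condition, and it does not depend on the choice of eigenframe.

\begin{lem}\label{pencil}
Let $R$ be a connected open set of regular points. Suppose that $S=\sum s_je_j$ is closed on $R$, where the $s_j$ are distributions. Then $S=a\alpha+b\gamma$ for constants $a,b$.
\end{lem}
\begin{proof}
Let $j,k,l$ be distinct, and evaluate $dS=\sum_q(ds_q\wedge e_q+s_q\,de_q)$ on $(Z_j,Z_k,\bar Z_l)$. The terms $ds_q\wedge e_q$ give zero, and so do the $de_q$ with $q\notin\{j,k,l\}$. Hence
\begin{equation}\label{triple}
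c_js_j+c_ks_k+c_ls_l=0,\qquad c_q=de_q(Z_j,Z_k,\bar Z_l).
\end{equation}
Here $c_l=-i\theta^l([Z_j,Z_k])$. So, near a given point of $R$, the equation is nontrivial for a suitable order of the three indices. The coefficients of the closed forms $\alpha$ and $\gamma$ also satisfy (\ref{triple}), and they therefore span its space of solutions. Applying this to the triples $\{1,2,l\}$, we find that $S=a\alpha+b\gamma$ for distributions $a,b$ on $R$.

Now $dS=0$ reads
\[
\sum_j(\alpha_j\,da+\lambda_j\,db)\wedge e_j=0 .
\]
Let $X$ be a vector field in the $k$-th eigenplane. Evaluating on $(X,Z_j,\bar Z_j)$ gives $\alpha_j\,Xa+\lambda_j\,Xb=0$ for all $j\neq k$. There are at least two such $j$, so $Xa=Xb=0$. Thus $a$ and $b$ are constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Grauert's embedding theorem \cite{Gr}, smooth tensor fields on $M$ can be approximated in $C^\infty$ by real analytic ones. In particular, $M$ has a real analytic Hermitian metric. Let $\omega_a$ be the harmonic representative of the Bott--Chern class of $\omega$ for this metric \cite{Sch}. It solves an elliptic system with analytic coefficients, so it is real analytic. Replacing it by its real part, we have $\omega=\omega_a+\ddb u_0$ for a smooth real function $u_0$.

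\medskip
{\it Step 1. The pencil.} For real functions $\psi,\chi$ put
\begin{equation}\label{forms}
\alpha=\omega_a+\ddb\psi,\qquad\gamma=\ddb\chi,\qquad F=\alpha-2\chi\gamma .
\end{equation}
Consider the following two conditions, both $C^2$-open in $(\psi,\chi)$:
\begin{enumerate}
\item[(a)] $F$ is positive on $M$;
\item[(b)] $a\alpha+b\gamma$ is not semipositive on all of $M$ for any constants $(a,b)\ne(0,0)$.
\end{enumerate}
They can be satisfied simultaneously. Choose a smooth $\chi$ with critical points $p_\pm$ such that $\chi(p_\pm)=\pm1$ and such that, at both points, $1$ and $-1$ are eigenvalues of $\gamma$ relative to $\omega$. Take $\psi=u_0+\chi^2$. Then
\[
F=\omega+2i\partial\chi\wedge\db\chi>0 .
\]
At $p_\pm$ we have $a\alpha+b\gamma=a\omega+(b\pm2a)\gamma$. Semipositivity at both points gives $|b\pm2a|\le a$, and hence $a=b=0$.

By Lemma \ref{generic}, we can now choose $\psi,\chi$ real analytic and satisfying (a) and (b), in such a way that the closed set $\Sigma$ of nonregular points has zero $(2n-2)$-dimensional Hausdorff measure. Its complement $R$ is dense and connected.

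\medskip
{\it Step 2. Removing the currents.} Take case (II) on $R$, with the form $F$ and the eigenplanes of $E$. Suppose that $S\in\C(J_0)$ is $W$-valued on $R$. By Lemma \ref{pencil}, $S=a\alpha+b\gamma$ on $R$ with $a,b$ constant. This smooth form is semipositive on $R$, and hence on $M$. So it vanishes by (b). Thus $S$ is a normal current of dimension $2n-2$ supported in $\Sigma$. By Federer's support theorem \cite[4.1.20]{F}, $S=0$, which is a contradiction.

Corollary \ref{kill} gives a structure $J_0[A]\in\J$ with $\C(J_0[A])=\emptyset$, where $A$ is as small as we wish in $C^\infty$. The endomorphism $A$ is $J_0$-antilinear, has compact support in $R$, and preserves each eigenplane.

\medskip
{\it Step 3. Analytic approximation.} Put
\[
q_j(t)=\prod_{k\ne j}(t-\lambda_k),\qquad
\Delta=\prod_{k<l}(\lambda_k-\lambda_l)^2,\qquad
\Delta_j=\prod_{\substack{k<l\\ k,l\ne j}}(\lambda_k-\lambda_l)^2 .
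\]
For a $J_0$-antilinear endomorphism $B$ define
\[
\Pi(B)=\sum_j\Delta_j\,q_j(E)\,B\,q_j(E).
\]
The coefficient of each $E^pBE^q$ is a symmetric polynomial in the eigenvalues. So $\Pi$ is a real analytic bundle map on all of $M$. On $R$ we have $\Pi(B)=\Delta\sum_j\pi_jB\pi_j$, where $\pi_j$ is the projection onto the $j$-th eigenplane. Consequently $\Pi(B)$ is admissible for $J_0$ on $R$. Moreover, $A/\Delta$ extends smoothly by zero to $M$, and $\Pi(A/\Delta)=A$.

Approximate $A/\Delta$ in $C^\infty$ by a real analytic antilinear $B$, and put $J=J_0[\Pi(B)]$. This structure is real analytic and close to $J_0[A]$. By Lemma \ref{compact} we may assume that $\C(J)=\emptyset$. We may also assume that both $\omega$ and $F$ are positive on $J$-complex lines. The forms $\alpha$ and $\gamma$ are $J$-invariant on $R$, and hence on $M$ by continuity. For $x\in M$, the closed form $\alpha-2\chi(x)\gamma$ equals $F$ at $x$. It is therefore a $J$-compatible symplectic form near $x$. This completes the proof of Theorem \ref{t2}.
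\end{proof}

\appendix
\section{Two general position lemmas}

\subsection{Zeros of the Nijenhuis tensor}

\begin{lem}\label{nij}
Let $K\subset R$ be compact. The structures whose Nijenhuis tensor has no zero on $K$ are dense in $\J$.
\end{lem}
\begin{proof}
Fix $J\in\J$. Choose a finite-dimensional space $\mathcal A$ of admissible sections with compact support in $R$ which realizes all $1$-jets of admissible sections at every point of $K$. Consider the map
\[
(x,A)\longmapsto\mathcal N_{J[A]}(x)
\]
for small $A\in\mathcal A$.

In both cases (I) and (II), the antilinear endomorphisms given locally by $AZ_j=f_j\bar Z_j$ are admissible, for arbitrary complex functions $f_j$. Suppose that all $f_j$ vanish at $x$. The forms
\[
\bar\theta^j\circ(1+A)^{-1}=\bar\theta^j-f_j\theta^j+O(|A|^2)
\]
have type $(0,1)$ for $J[A]$. So passing from $J$ to $J[A]$ changes $\nu(\bar\theta^j)$ at $x$ by $-\partial f_j\wedge\theta^j$. These changes fill a space of complex dimension $n(n-1)$.

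Hence the derivative of our map with respect to $A$ has real rank at least $2n(n-1)$ on a neighborhood of $K\times\{0\}$. There the zero set is locally contained in submanifolds of codimension $2n(n-1)>\dim M$. Its projection to $\mathcal A$ therefore has measure zero. Choose a small $A$ outside this projection.
\end{proof}

\subsection{Generic pencils of closed $(1,1)$-forms}

\begin{lem}\label{generic}
In the notation of (\ref{forms}), every smooth pair $(\psi,\chi)$ with $F>0$ is a $C^\infty$-limit of real analytic pairs whose nonregular points lie in a countable union of submanifolds of codimension at least three.
\end{lem}
\begin{proof}
Regularity at $x$ depends only on the $3$-jet of $(\psi,\chi)$ at $x$. We first show that, among jets with $F>0$, the nonregular ones lie in countably many submanifolds of codimension at least three.

By varying the second derivatives of $\psi$ and $\chi$, we can vary the Hermitian forms $F$ and $\gamma$ at $x$ arbitrarily. Hermitian matrices with a repeated eigenvalue form a finite union of submanifolds of codimension at least three. This deals with the first condition in Definition \ref{regular}.

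Suppose now that the eigenvalues at $x$ are distinct. Put $F_0=\alpha-2\chi(x)\gamma$. Near $x$, the eigenlines of $\gamma$ relative to $F_0$ and relative to $F$ are the same. Rescaling the $Z_j$ does not affect the vanishing of $\theta^l([Z_j,Z_k])$, so we may use an $F_0$-unitary eigenframe. Choose holomorphic coordinates centered at $x$ with $\partial/\partial z_j=Z_j$ at $x$.

Replace $(\psi,\chi)$ by $(\psi+2\chi(x)u,\chi+u)$, where $u$ is a real homogeneous cubic polynomial. This leaves $F_0$ unchanged and adds $\ddb u$ to $\gamma$. By first order perturbation theory, the new eigenlines are spanned by
\[
Z_k+\sum_{l\ne k}\frac{u_{k\bar l}}{\lambda_k(x)-\lambda_l(x)}\,Z_l+O(|z|^2).
\]
For distinct $j,k,l$, the value of $\theta^l([Z_j,Z_k])$ at $x$ therefore changes by
\[
u_{jk\bar l}\Big(\frac1{\lambda_k-\lambda_l}-\frac1{\lambda_j-\lambda_l}\Big).
\]
The factor in parentheses is nonzero. The three complex numbers $u_{jk\bar l}$, $u_{kl\bar j}$, $u_{lj\bar k}$ can be prescribed independently. So, for each triple of indices, failure of the second condition in Definition \ref{regular} has real codimension six.

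Finally, approximate $(\psi,\chi)$ by a real analytic pair. Choose a finite-dimensional space of real analytic functions whose $3$-jets span the jet space at every point of $M$. By the parametric transversality theorem, for almost all small $v,w$ in this space, the $3$-jet of $(\psi+v,\chi+w)$ is transverse to all the submanifolds above. The lemma follows.
\end{proof}

\end{document}
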